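\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[A short proof of combinatorial realization]{A short proof of the combinatorial realization of the Thom-Smale complex}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gallais showed that the Thom-Smale complex of a Morse function on a closed manifold is realized, trajectory by trajectory, by a combinatorial Morse vector field on a $C^1$-triangulation.
We give a short proof of this theorem.
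The manifold is covered by overlapping cubes, one for each critical point, and the whole matching comes from one rule: push each cell away from a point.
\end{abstract}

\maketitle

\section{Introduction}
Forman's discrete Morse theory \cite{Forman} replaces the gradient of a Morse function by an acyclic matching $V$ between the cells of a simplicial complex.
Both theories have a Thom-Smale complex, whose differential counts trajectories in one case and $V$-paths in the other.
Gallais \cite[Theorem 3.1]{Gallais} proved that every smooth Thom-Smale complex is a combinatorial one, with one critical cell for each critical point and one $V$-path for each trajectory between critical points of consecutive indices.
This result is used in \cite{BannwartLandi} to compare invariants of smooth and combinatorial vector fields.

Gallais makes the function self-indexed and cuts the manifold into cobordisms.
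He triangulates and collapses them through two inductive constructions on products of simplices, glues them using the uniqueness of $C^1$-triangulations, and carries an ``ancestor's property'' through these steps to control the $V$-paths.
Benedetti \cite{Benedetti} repaired a minor gap in that argument.
He also used handles and shellings to realize the numbers of critical points on an iterated barycentric subdivision, a statement which does not involve paths.
We know of no other proof of the full theorem.

The proof given here does no gluing.
We cover the manifold by long thin cubes, one around each critical point.
Since the cubes are allowed to overlap, linear interpolation makes them all piecewise linear for a single triangulation.
Inside each cube, we match cells by pushing them away from suitable points.
The $V$-paths are then counted, with their signs, by reading them backwards.
We quote only basic properties of polyhedra and of stable manifolds, the existence of $C^1$-triangulations, and the $C^1$-convergence of linear interpolation.
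We do not need the rearrangement theorem, the uniqueness of triangulations, or any theorem on the collapsibility or shellability of subdivided balls.
The argument works on a subdivision of any given $C^1$-triangulation, and the manifold need not be orientable.

Two ideas are kept from \cite{Gallais}.
One is to view a handle as the product of its core with the cone over a triangulated sphere, in which the trajectories appear as vertices.
The other is to trace paths back inside a stable manifold.
Further borrowed ideas are credited where they occur.

Section \ref{section:discrete} contains the combinatorial definitions and two lemmas on convex polytopes.
In section \ref{section:smooth} we state the theorem, construct the cubes and finish the proof.

\section{Discrete Morse theory on convex polytopes}\label{section:discrete}
\subsection{Morse matchings and their Thom-Smale complex}
Simplicial complexes are finite and subdivisions are linear.
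A \emph{cell} is an open simplex.
We write $\sigma\le\tau$ if $\sigma\subset\overline{\tau}$, and call $\sigma$ a \emph{hyperface} of $\tau$ if moreover $\dim\sigma=\dim\tau-1$.

A \emph{matching} $V$ is a set of disjoint pairs $(\sigma,V(\sigma))$ in which $\sigma$ is a hyperface of $V(\sigma)$.
Unmatched cells are \emph{critical}.
A \emph{$V$-path} is a sequence $\sigma_0,\ldots,\sigma_r$ such that, for $i<r$, the cell $V(\sigma_i)$ is defined and $\sigma_{i+1}$ is a hyperface of it other than $\sigma_i$.
The path is \emph{closed} if $r>0$ and $\sigma_r=\sigma_0$.
A matching without closed paths is a \emph{Morse matching}, or a \emph{combinatorial Morse vector field}.

Orient the cells (an orientation of a point is a sign) and write $[\tau:\sigma]$ for incidence numbers.
Consider a $V$-path from a hyperface $\sigma_0$ of a critical cell $\tau_0$ to a critical cell $\sigma_r$, and put $\tau_{i+1}=V(\sigma_i)$.
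Its \emph{sign} is
\begin{equation}\label{eq:sign}
[\tau_0:\sigma_0]\prod_{i<r}\bigl(-[\tau_{i+1}:\sigma_i][\tau_{i+1}:\sigma_{i+1}]\bigr)
=[\tau_r:\sigma_r]\prod_{i<r}\bigl(-[\tau_i:\sigma_i][\tau_{i+1}:\sigma_i]\bigr).
\end{equation}
This sign depends on the orientations of $\tau_0$ and $\sigma_r$ only.
The \emph{combinatorial Thom-Smale complex} of a Morse matching is freely generated by the critical cells.
The coefficient of $\sigma$ in $\partial^V\tau$ is the sum of the signs of the $V$-paths from hyperfaces of $\tau$ to $\sigma$.

\subsection{Separable triangulations}
Let $C\subset\R^d$ be a linearly triangulated convex polytope of dimension $d$.
A \emph{wall} is a hyperplane spanned by a $(d-1)$-cell.

\begin{definition}
The triangulation is \emph{separable} if, for every family of at least two $d$-cells, some wall misses all members of the family and has members on both sides.
\end{definition}

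This is the property which allows a binary space partition to be sorted from front to back \cite{FKN}; compare \cite{JaumeRote}.
Refining a complex along hyperplanes by stellar moves is classical, and is used for a related purpose in \cite{AdiprasitoIzmestiev}.

\begin{lemma}\label{lemma:separable}
Let $C_1,\ldots,C_m$ be subcomplexes of a simplicial complex $K$, each identified with a convex polytope by a homeomorphism which is affine on cells.
Then some subdivision of $K$ is separable on every $C_j$.
\end{lemma}

\begin{proof}
We use one operation: split an edge at an interior point, thereby cutting in two every simplex which contains that edge.
Take in turn each $j$ and each wall $H$ of the initial triangulation of $C_j$.
As long as some edge of $C_j$ has its ends strictly on opposite sides of $H$, split it where it meets $H$.
The new edges have an end on $H$, so this process stops.
From then on, $H$ misses every top-dimensional cell of $C_j$.

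Now take a family of at least two top-dimensional cells of the final triangulation of $C_j$.
If one member lies in a cell $\kappa$ of $K$ and another does not, one of the walls bounding $\kappa$ separates the family.
Otherwise, consider the last stage at which all members lie in one cell.
The next splitting cuts this cell along a wall which separates the family.
\end{proof}

\subsection{The matching defined by a point}
Fix $o\in\R^d$.
The \emph{shadow} of $z\in C$ is the set of points $z+s(z-o)$, $s\ge0$, which lie in $C$.
A subset of $C$ is \emph{shaded from $o$} if it contains the shadows of all its points.
A facet of the polytope $C$ is \emph{hidden} if $o$ lies strictly on the same side of its hyperplane as the interior of $C$.
Hidden facets are shaded, since a ray from $o$ leaves $C$ when it meets one.

The next lemma is a simplicial form of Zeeman's sunny collapsing \cite{Zeeman}.
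The partition in its proof is the half-open decomposition of \cite{KoeppeVerdoolaege}, a relative of line shellings \cite{BruggesserMani}.
For matchings obtained from shellings and from visibility, see \cite{Chari,LofanoPaolini}.

\begin{lemma}\label{lemma:matching}
Suppose that the triangulation of $C$ is separable and that $o$ lies on no wall.
Let $Y$ be a subcomplex which is shaded from $o$, contains all hidden facets, and does not contain $o$.
Then there is a Morse matching on the cells of $C\setminus Y$ which has no critical cell if $o\notin C$, and whose only critical cell is the $d$-cell containing $o$ if $o\in C$.
\end{lemma}

\begin{proof}
For a $d$-cell $\tau$, the barycentric coordinates $\lambda_i(o)$ of $o$ with respect to $\tau$ are nonzero.
Let $R(\tau)$ be the face spanned by the vertices with $\lambda_i(o)>0$.
Let $z$ be a point of a cell $\sigma$ and put $z_s=z+s(z-o)$.
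Since $\lambda_i(z_s)=(1+s)\lambda_i(z)-s\lambda_i(o)$,
\begin{equation}\label{eq:interval}
z_s\in\tau\text{ for all small }s>0\quad\Longleftrightarrow\quad R(\tau)\le\sigma\le\tau .
\end{equation}
If $\sigma\not\subset Y$, then $z$ is on no hidden facet, so for small $s>0$ the point $z_s$ lies in $C$ and on no wall.
Hence \eqref{eq:interval} holds for exactly one $d$-cell $\tau=\hat\sigma$, and $\hat\sigma\not\subset Y$.
If $\sigma\subset Y$ and \eqref{eq:interval} holds, then $\tau\subset Y$, because $Y$ is shaded.
So the intervals $[R(\tau),\tau]$ with $\tau\not\subset Y$ partition the cells of $C\setminus Y$.

We have $R(\tau)=\tau$ exactly when $o\in\tau$.
For every other interval, choose a vertex $u_\tau$ of $\tau$ which is not a vertex of $R(\tau)$, and match the cells of the interval by adding or removing $u_\tau$.

Suppose that $\sigma_0,\ldots,\sigma_r$ is a closed path.
The cell $\sigma_1$ has the vertex $u_{\hat\sigma_0}$ and $V(\sigma_1)$ is defined, so $\hat\sigma_1\ne\hat\sigma_0$.
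Thus some wall separates the family $\{\hat\sigma_i\}$.
Let $H^+$ be the closed side of this wall which does not contain $o$.
If $\hat\sigma_i\subset H^+$, then $H^+$ contains its face $\sigma_{i+1}$, hence the shadow of $\sigma_{i+1}$, hence $\hat\sigma_{i+1}$.
Going around the path, we find that the whole family lies in $H^+$, a contradiction.
\end{proof}

\section{From smooth to discrete Morse theory}\label{section:smooth}
The theorem to be proved is the following; its terms are recalled just after it.

\begin{theorem}[Combinatorial realization, Gallais \cite{Gallais}]\label{theo:main}
Let $f$ be a Morse function on a smooth closed manifold $M$, and let $v$ be a Morse--Smale gradient of $f$ with oriented stable manifolds.
Then $M$ has a $C^1$-triangulation $T$, with oriented cells and a combinatorial Morse vector field $V$, such that:
\begin{enumerate}
\item the critical points $p$ of $f$ correspond bijectively to the critical cells $\sigma_p$ of $V$, and $\dim\sigma_p=\ind(p)$;
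\item if $\ind(p)=\ind(q)+1$, the trajectories of $v$ from $q$ to $p$ correspond bijectively to the $V$-paths from hyperfaces of $\sigma_p$ to $\sigma_q$;
\item corresponding trajectories and paths have the same sign, so that $p\mapsto\sigma_p$ is an isomorphism of Thom-Smale complexes.
\end{enumerate}
\end{theorem}

\subsection{Gradients and triangulations}
Put $n=\dim M$ and $I=[-1,1]$.
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the maximum norm, and $\Crit_k$ for the set of critical points of index $k$.

As in \cite{Gallais}, a \emph{gradient} is a gradient-like vector field in the sense of Milnor \cite{Milnor}.
This means that $v(f)>0$ away from the critical points, and that each $p\in\Crit_k$ has a \emph{Morse chart} $(x,y)$, with values in $\R^k\times\R^{n-k}$, in which $f=f(p)-|x|^2+|y|^2$ and $v=(-x,y)$.
Let $\phi_s$ be the flow of $v$.
The stable manifold $W^s(p)$ and the unstable manifold $W^u(p)$ consist of the points which tend to $p$ as $s\to+\infty$ and as $s\to-\infty$, respectively.
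The \emph{Morse--Smale} condition says that all stable manifolds are transverse to all unstable manifolds.
We use the following standard facts \cite{BanyagaHurtubise,Laudenbach}.
\begin{itemize}
\item Every nonconstant trajectory runs from a critical point to a critical point of larger index.
\item $W^s(p)$ is an embedded submanifold of dimension $\ind(p)$, and the other points of its closure lie in stable manifolds of smaller dimension.
\end{itemize}

For $\ind(p)=\ind(q)+1$, let $\mathcal L(q,p)$ be the finite set of unparametrized trajectories from $q$ to $p$.
The orientation of $W^s(q)$ orients the normal bundle of $W^u(q)$, which along $\gamma\in\mathcal L(q,p)$ is $TW^s(p)/\R v$.
The \emph{sign} $\varepsilon(\gamma)$ is $+1$ if $-v$ followed by this orientation gives the orientation of $W^s(p)$, and $-1$ otherwise.
The \emph{smooth Thom-Smale complex} is freely generated by the critical points, with $\partial p=\sum_q\sum_{\gamma\in\mathcal L(q,p)}\varepsilon(\gamma)\,q$.
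Using $v$ instead of $-v$, or putting it last, changes $\varepsilon$ by a sign which depends only on the index.
In Theorem \ref{theo:main}, such a change is absorbed by reorienting the critical cells.

A \emph{$C^1$-triangulation} is a homeomorphism $t\colon|K|\to M$ which is a $C^1$-embedding on each closed simplex.
Subdividing $K$ gives again a $C^1$-triangulation.
Finitely many compact subpolyhedra of $|K|$ can always be made subcomplexes by a subdivision \cite[Chapter 2]{RourkeSanderson}.

\begin{theorem}[Whitehead \cite{Whitehead}; see {\cite[Theorems 10.6 and 9.6]{Munkres}}]\label{theo:whitehead}
Every smooth closed manifold has a $C^1$-triangulation.
Moreover, let $K$ be a finite complex and let $g\colon|K|\to\R^N$ be $C^1$ on each closed simplex.
Then there are arbitrarily fine subdivisions of $K$ for which the linear interpolation of $g$ between the vertices is arbitrarily $C^1$-close to $g$, uniformly on all simplices.
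\end{theorem}

\subsection{Boxes}
Near a critical point $q$, the stable manifolds of the next dimension arrive along $W^s(q)$ like the pages of a book, as described in \cite{Laudenbach}.
We begin by flattening the pages.

\begin{definition}
A \emph{flat chart} at $q\in\Crit_k$ is a $C^1$-diffeomorphism $\psi=(x,y)$ from a neighbourhood of $q$ onto $(-3,3)^k\times(-3,3)^{n-k}$ in which:
\begin{enumerate}
\item $v=(-x,y)$, and $W^s(q)$ is the set $\{y=0\}$;
\item for each $p\in\Crit_{k+1}$, the set $W^s(p)$ is a union of half-spaces $H_\gamma=\{y\in\R_{>0}\,a_\gamma\}$, one for each $\gamma\in\mathcal L(q,p)$, where $\|a_\gamma\|=1$ and $(0,a_\gamma)\in\gamma$.
\end{enumerate}
\end{definition}

We orient $\R^k\times\{0\}$ like $W^s(q)$, and $H_\gamma$ like $W^s(p)$.
Along $\gamma$, the vector $-v$ points towards the boundary of $H_\gamma$.
The definition of $\varepsilon(\gamma)$ therefore reads
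\begin{equation}\label{eq:boundary}
\partial\overline{H}_\gamma=\varepsilon(\gamma)\,(\R^k\times\{0\}).
\end{equation}

\begin{lemma}\label{lemma:flat}
Every critical point has a flat chart.
\end{lemma}

\begin{proof}
Take a Morse chart at $q\in\Crit_k$ in which $W^s(q)=\{y=0\}$, and dilate it so that it contains $\{|x|\le1,\ |y|\le1\}$.
Let $W$ be the union of the stable manifolds of dimension $k+1$.
Those of smaller dimension form a closed set which misses the sphere $\{x=0,\ |y|=1\}$.
So near this sphere $W$ is a closed submanifold, tangent to $v$ and transverse to $\{x=0\}$.
For small $|x|$, it therefore meets the cylinder $\{|y|=1\}$ in finitely many graphs $y=g_\gamma(x)$, one for each trajectory $\gamma$ from $q$ to a point of $\Crit_{k+1}$.
The quantities $|y|x$ and $y/|y|$ are constant along the flow.
Hence, near $q$, the set $W$ consists of the points $(x,r\,g_\gamma(rx))$ with $r>0$.

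Choose smooth functions $\chi_\gamma$ on the unit sphere, with disjoint supports, such that $\chi_\gamma=1$ near $g_\gamma(0)$.
Put
\[
y'=y-\sum_\gamma|y|\,\chi_\gamma(y/|y|)\,\bigl(g_\gamma(|y|x)-g_\gamma(0)\bigr).
\]
Each summand is a product of two factors which are $O(|y|)$ and have bounded derivatives.
So it extends by zero to a $C^1$ map whose derivative vanishes along $\{y=0\}$.
Thus $(x,y')$ is a $C^1$ chart near $q$.
The flow multiplies $y'$ by $e^s$, and the point $(x,r\,g_\gamma(rx))$ has new coordinates $(x,r\,g_\gamma(0))$.
Restrict this chart to a small cube and dilate it.
\end{proof}

Suppose that a chart $\psi_p=(x_p,y_p)$ is given for each critical point $p$.
Define the \emph{box} of $p$, its \emph{core} and its \emph{bottom} by
\[
B_p=\psi_p^{-1}(I^n),\qquad D_p=B_p\cap\{y_p=0\},\qquad\partial_-B_p=B_p\cap\{\|x_p\|=1\}.
\]
Let $X_k$ be the union of the boxes of index at most $k$, and $O_k$ the union of their interiors; both are empty for $k=-1$.
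We now stretch the boxes with the flow, a familiar way of producing Morse filtrations (compare \cite{Weber}).

\begin{lemma}\label{lemma:boxes}
There are flat charts such that, for every $k$ and every $p\in\Crit_k$:
\begin{enumerate}
\item[(a)] the boxes of index $k$ are disjoint, $\partial_-B_p\subset O_{k-1}$, $\psi_p^{-1}(0)\notin X_{k-1}$, and $O_n=M$;
\item[(b)] if $\ind(q)<k$, $z\in B_p\cap B_q$ and $o\in\{0\}\times[-2,2]^{n-k}$, then
\[
\|y_q(z)+dy_q(w)\|<1,\qquad\text{where }w=(d_z\psi_p)^{-1}(\psi_p(z)-o);
\]
\item[(c)] if $q\in\Crit_{k-1}$ and $\gamma\in\mathcal L(q,p)$, then $D_p\setminus\partial D_p$ contains
\[
P_\gamma=\psi_q^{-1}\bigl([-2,2]^{k-1}\times[\tfrac14,2]\,a_\gamma\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the charts of index less than $k$ have been chosen.
A backward trajectory can leave the interior of a box only through its bottom.
So, by induction, $O_{k-1}$ is invariant under the backward flow.
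Take a flat chart at each $p\in\Crit_k$.
We modify it twice, and it stays flat each time.

First replace $\psi_p$ by $\psi_p\circ\phi_s$.
As $s\to+\infty$, the interiors of the cores exhaust $W^s(p)$, so (c) holds for large $s$.
Every point of the original sphere $\partial D_p$ flows backwards into $O_{k-1}$ and stays there.
By compactness, the new $\partial D_p$ lies in $O_{k-1}$ for large $s$.

Next replace $y_p$ by $y_p/\eta$ and restrict the domain.
As $\eta\to0$, the box $B_p$ shrinks to $D_p$ and its bottom shrinks to $\partial D_p$.
The cores are disjoint, so the first two parts of (a) hold for small $\eta$.
In the coordinates before this rescaling, we have $z=(x,y)$ and $o=(0,b)$ with $\|y\|\le\eta$ and $\|b\|\le2\eta$.
Hence $v+w=(0,2y-b)=O(\eta)$.
Since $dy_q(v)=y_q$, we get $y_q(z)+dy_q(w)=dy_q(v+w)=O(\eta)$, uniformly in $z$ and $o$.
This gives (b) for small $\eta$.

Finally, $p\notin X_{k-1}$ because each box contains only one zero of $v$.
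Also $O_n=M$, because every point flows forwards into $O_n$ and $O_n$ is backward invariant.
\end{proof}

We now make the boxes piecewise linear.
A tilde marks the sets defined as above from the new charts $\tilde\psi_p$.

\begin{proposition}\label{prop:pl}
Any $C^1$-triangulation of $M$ can be moved by a $C^1$-diffeomorphism so that there are subpolyhedra $\tilde B_p$ and piecewise linear homeomorphisms $\tilde\psi_p=(\tilde x_p,\tilde y_p)\colon\tilde B_p\to I^n$ with the following properties, for every $k$ and every $p\in\Crit_k$.
\begin{enumerate}
\item[(A)] The new boxes satisfy \textup{(a)}.
\item[(B)] The subset $\tilde\psi_p(\tilde B_p\cap\tilde X_{k-1})$ of $I^n$ is shaded from every point $o$ close enough to $\{0\}\times[-2,2]^{n-k}$.
\item[(C)] The core $\tilde D_p$ lies in $W^s(p)$. For $q\in\Crit_{k-1}$, its intersection with $\tilde B_q\cap\{\|\tilde y_q\|\ge\frac12\}$ is the union of the strips
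\[
S_\gamma=\tilde\psi_q^{-1}\bigl(I^{k-1}\times[\tfrac12,1]\,a_\gamma\bigr),\qquad\gamma\in\mathcal L(q,p).
\]
When $\tilde D_p$ and $S_\gamma$ are oriented like $W^s(p)$, the maps $\tilde\psi_p\colon\tilde D_p\to\R^k\times\{0\}$ and $\tilde\psi_q\colon S_\gamma\to H_\gamma$ preserve orientation.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix the charts of Lemma \ref{lemma:boxes} and a $C^1$-triangulation $t\colon|K|\to M$.

\smallskip\noindent\textbf{Step 1: moving the triangulation.}
Move $t$ so that each critical point $p$ lies in an $n$-cell.
Near $t^{-1}(p)$, replace $\psi_p\circ t$ by its affine part, using a cutoff in a small ball.
This change is $C^1$-small, so it amounts to moving $t$ by a $C^1$-diffeomorphism.
Now $t$ maps some linear simplex $\Delta_p$ onto a neighbourhood of $p$ in $W^s(p)$.
Replace $t$ by $\phi_{-s}\circ t$ with $s$ large, subdivide so that each $\Delta_p$ is a subcomplex, and identify $|K|$ with $M$.
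Then
\begin{equation}\label{eq:subcomplex}
\psi_p^{-1}\bigl([-2,2]^k\times\{0\}\bigr)\subset\Delta_p\subset W^s(p).
\end{equation}

\smallskip\noindent\textbf{Step 2: interpolation.}
Extend each $\psi_p$ from a neighbourhood of $\psi_p^{-1}([-2,2]^n)$ to a $C^1$ map $M\to\R^n$.
Apply Theorem \ref{theo:whitehead} to all these maps at once, and call the interpolations $\tilde\psi_p$.
On $[-2,2]^n$, write $\tilde\psi_p\circ\psi_p^{-1}=\mathrm{id}+e_p$.
On every simplex, $e_p$ and its derivative have norm less than $\delta$, where $\delta<\frac14$ is as small as we wish.
Every point shares a closed simplex with all points close enough to it, and the cube is convex, so $e_p$ is $\delta$-Lipschitz.
Hence $\mathrm{id}+e_p$ is injective.
Each $u\in I^n$ has a preimage within $\delta$ of $u$, namely the limit of
\begin{equation}\label{eq:iteration}
u_0=u,\qquad u_{i+1}=u-e_p(u_i).
\end{equation}
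Let $\tilde B_p=\psi_p^{-1}\bigl((\mathrm{id}+e_p)^{-1}(I^n)\bigr)$.
This is a component of the polyhedron $\{\|\tilde\psi_p\|\le1\}$, and $\tilde\psi_p$ maps it homeomorphically onto $I^n$.

As $\delta\to0$, the inverse of this homeomorphism tends uniformly to $\psi_p^{-1}$, and $\Int\tilde B_p$ eventually contains any given compact subset of $\Int B_p$.
So (A) holds for small $\delta$.
By compactness, the strict inequality (b) also holds for the new charts when $\delta$ is small, on every closed $n$-simplex containing $z$ and for all $o$ near $\{0\}\times[-2,2]^{n-k}$.

\smallskip\noindent\textbf{Step 3: proof of (B).}
Let $z\in\tilde B_p\cap\tilde X_{k-1}$, and choose $q$ of least index with $z\in\tilde B_q$.
Then $\|\tilde x_q(z)\|<1$ by (A).
Define $z_s$ by $\tilde\psi_p(z_s)=\tilde\psi_p(z)+s(\tilde\psi_p(z)-o)$.
For small $s\ge0$, these points lie in one closed $n$-simplex.
Both charts are affine there, so
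\[
\tilde y_q(z_s)=(1-s)\,\tilde y_q(z)+s\bigl(\tilde y_q(z)+d\tilde y_q(w)\bigr).
\]
By (b), this vector has norm at most $1$, and so $z_s\in\tilde B_q$ for small $s$.
Since $\tilde X_{k-1}$ is closed, a ray from $o$ which meets it in $\tilde B_p$ stays in it until the ray leaves $\tilde B_p$.

\smallskip\noindent\textbf{Step 4: proof of (C).}
Every point of $\Delta_p$ lies in a small cell whose vertices belong to $W^s(p)$.
Since the charts are flat, \eqref{eq:subcomplex} and (c) show that, for a fine enough subdivision,
\begin{equation}\label{eq:linear}
\tilde y_p=0\ \text{ on }\psi_p^{-1}\bigl([-2,2]^k\times\{0\}\bigr),\qquad
\tilde y_q\in\R_{>0}\,a_\gamma\ \text{ on }P_\gamma .
\end{equation}
Thus $e_p$ maps $[-2,2]^k\times\{0\}$ into its linear span, and $e_q$ maps $\psi_q(P_\gamma)$ into its linear span.
The iteration \eqref{eq:iteration} therefore stays in the first set when $u\in I^k\times\{0\}$.
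For $e_q$, it stays in the second set when $u\in I^{k-1}\times[\frac12,1]\,a_\gamma$.
Hence $\tilde D_p\subset W^s(p)$ and $S_\gamma\subset P_\gamma$.
Moreover $P_\gamma\subset\tilde D_p$ for small $\delta$, by (c) and \eqref{eq:linear}.

Conversely, a point of $\tilde D_p\cap\tilde B_q$ with $\|\tilde y_q\|\ge\frac12$ lies in $W^s(p)$ and has $\|y_q\|\ge\frac14$.
It thus lies in some $P_\gamma$, and then in $S_\gamma$ by \eqref{eq:linear}.
Finally, the maps $\mathrm{id}+se_p$ and $\mathrm{id}+se_q$, $0\le s\le1$, are isotopies of the two sets above inside their linear spans.
This gives the statement on orientations.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}
Apply Proposition \ref{prop:pl} to a $C^1$-triangulation of $M$.
From now on we use only the piecewise linear boxes.
We drop the tildes and identify each $B_p$ with $I^n$.

\smallskip\noindent\textbf{Step 1: the triangulation and the matching.}
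For $p\in\Crit_k$, triangulate $\partial I^{n-k}$ linearly so that the points $a_\gamma$, for the trajectories from $p$ to $\Crit_{k+1}$, are vertices.
For each closed simplex $F$ of this triangulation, including $F=\emptyset$, consider the convex polytope
\[
C_{p,F}=I^k\times\operatorname{conv}(\{0\}\cup F)\subset B_p ,
\]
and put
\[
Y_{p,F}=(C_{p,F}\cap X_{k-1})\cup\bigcup_{F'\subsetneq F}C_{p,F'},\qquad U_{p,F}=C_{p,F}\setminus Y_{p,F}.
\]
For fixed $p$, the \emph{pieces} $U_{p,F}$ partition $B_p\setminus X_{k-1}$.
By (A), all the pieces together partition $M$.
Subdivide so that every $C_{p,F}$ is a subcomplex on whose cells $\psi_p$ is affine.
By Lemma \ref{lemma:separable}, there is a further subdivision $T$ which is separable on every $C_{p,F}$.

We apply Lemma \ref{lemma:matching} to each pair $(C_{p,F},Y_{p,F})$, with a point $o$ which lies in the linear span of $C_{p,F}$ and on no wall.
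\begin{itemize}
\item If $F=\emptyset$, take $o$ close to $0$. Then $o\in U_{p,\emptyset}$ by (A).
\item If $F\neq\emptyset$ has barycentre $b$, take $o$ close to $(0,2b)$. Then $o\notin C_{p,F}$, and all facets except $I^k\times F$ are hidden.
\end{itemize}
In both cases the hidden facets are those contained in $\partial_-B_p\subset X_{k-1}$ and those of the form $C_{p,F'}$.
So $Y_{p,F}$ is the union of $C_{p,F}\cap X_{k-1}$ and the hidden facets, and it is shaded by (B).
We obtain a Morse matching on each piece.
It has one critical cell $\sigma_p$, of dimension $k$, if $F=\emptyset$, and none otherwise.

Let $V$ be the union of these matchings.
When a $V$-path leaves a piece $U_{p,F}$, the pair $(\ind(p),\dim F)$ decreases lexicographically.
So $V$ has no closed path, and (1) is proved.
Orient $\sigma_p\subset D_p$ like $W^s(p)$, and the other cells arbitrarily.

\smallskip\noindent\textbf{Step 2: a manifold which carries the paths.}
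Fix $p\in\Crit_{k+1}$ and put
\[
Z=U_{p,\emptyset}\cup\bigcup_{q\in\Crit_k}\ \bigcup_{\gamma\in\mathcal L(q,p)}U_{q,\{a_\gamma\}},
\qquad
X'=X_{k-1}\cup\bigcup_{q\in\Crit_k}U_{q,\emptyset}.
\]
Away from $X_{k-1}$, the set $Z$ has the following description, where $q\in\Crit_k$.
\begin{itemize}
\item Outside $X_k$, it coincides with $D_p$.
\item Near a point of $\partial B_q\setminus X_{k-1}$, it also coincides with $D_p$. This follows from (C), since such a point has $\|y_q\|=1$ and lies in no other box of index $k$.
\item In $\Int B_q\setminus X_{k-1}$, it coincides with the union of the disjoint half-spaces $H_\gamma$, $\gamma\in\mathcal L(q,p)$.
\end{itemize}
The points in the first two cases are not on $\partial D_p$, which lies in $O_k$.
Hence $Z$ is a $(k+1)$-manifold without boundary, and is closed in $M\setminus X'$.
By (C), the orientations of $D_p$ and of the $H_\gamma$ together orient $Z$.
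So each $k$-cell of $Z$ is a hyperface of exactly two cells of $Z$, and they induce opposite orientations on it.

\smallskip\noindent\textbf{Step 3: counting the paths.}
Let $q\in\Crit_k$, and let $\sigma_0,\ldots,\sigma_r=\sigma_q$ be a $V$-path which starts at a hyperface of $\tau_0=\sigma_p$.
Put $\tau_{i+1}=V(\sigma_i)$.
For $i<r$, the cell $\sigma_i$ is not in $X'$.
Indeed, a path which enters $X_{k-1}$ stays there, and a path which enters a $k$-dimensional piece stops.
Since $Z$ is a union of pieces and is closed in $M\setminus X'$, it follows by induction that $\tau_0,\sigma_0,\tau_1,\ldots,\sigma_{r-1},\tau_r$ all lie in $Z$.

The cell $\sigma_q$ lies in $\Int B_q\setminus X_{k-1}$, on the common boundary of the $H_\gamma$.
So the cells of $Z$ which have $\sigma_q$ as a hyperface are one cell $\tau_\gamma\subset H_\gamma$ for each $\gamma\in\mathcal L(q,p)$.
To the path we assign the trajectory $\gamma$ with $\tau_r=\tau_\gamma$.

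Conversely, given $\gamma$, start at $\tau_\gamma$ and walk backwards.
Each $(k+1)$-cell of $Z$ other than $\sigma_p$ equals $V(\sigma)$ for a unique $k$-cell $\sigma$ of $Z$, and $\sigma$ is a hyperface of exactly one other cell of $Z$.
So every backward step exists and is forced.
Since $V$ has no closed path, the walk never repeats a cell, and so it ends at $\sigma_p$.
Thus each $\gamma$ comes from exactly one path, which proves (2).

\smallskip\noindent\textbf{Step 4: signs.}
To compute the sign of this path, we may orient all the $\tau_i$ like $Z$; for $\tau_0=\sigma_p$ this is the orientation already chosen.
By Step 2, every factor $-[\tau_i:\sigma_i][\tau_{i+1}:\sigma_i]$ in \eqref{eq:sign} then equals $1$.
So the sign of the path is $[\tau_\gamma:\sigma_q]$, which is $\varepsilon(\gamma)$ by \eqref{eq:boundary} and (C).
This proves (3). \qed

\begin{remark}
The initial triangulation was only moved and subdivided, and conclusions (1)--(3) depend only on the abstract complex.
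Hence Theorem \ref{theo:main} holds on a subdivision of any prescribed $C^1$-triangulation of $M$.
\end{remark}

\end{document}
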